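\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{defn}{Definition}

\newcommand{\ESM}{\textsc{(ESM)}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\poly}{\mathrm{poly}}

\title{A Tight Approximation for Submodular Maximization with\\ Exact Packing, Covering and Equality Constraints}
\author{Claude}
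\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of maximizing a monotone submodular function subject to packing, covering and equality constraints with integer coefficients, where no constraint may be violated.
Let $M$ be the number of values that the vector of left-hand sides can take.
For a linear objective, dynamic programming solves the problem in time $\poly(n,M)$.
For a submodular objective, the known constant-factor algorithms violate the constraints, already for one general packing constraint and one general covering constraint.

We show that the optimal ratio $1-1/\e-\eps$ can be achieved with no violation.
The running time is $(nM)^{O_\eps(\sqrt{\log M})}$ in general.
It is polynomial in $n$ and $M$ if each element of an optimal solution is worth at most a $\poly(\eps)/\log M$ fraction of the optimum.
With no assumption on the elements, we obtain the ratio $1/2-\eps$ in time polynomial in $n$ and $M$.
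All results hold for any constraint on a sum in a commutative monoid, which includes congruences and parity constraints.
The main idea is to build a large pool of feasible sets in which \emph{every} subsequence of a fixed length is a valid run of the continuous greedy algorithm.
By the pigeonhole principle, one of these runs survives randomized rounding with all constraints intact.
\end{abstract}

\section{Introduction}\label{sec:intro}

A set function $f:2^{\cN}\rightarrow\R_+$ on a ground set $\cN=\{1,\dots,n\}$ is \emph{submodular} if $f(A)+f(B)\geq f(A\cup B)+f(A\cap B)$ for all $A,B\subseteq\cN$, and \emph{monotone} if $f(A)\leq f(B)$ whenever $A\subseteq B$.
A recurring question about such functions is which constraints that are tractable for linear objectives still admit the ratio $1-1/\e$.
This ratio is achievable, and best possible, for a cardinality constraint \cite{NWF78,NW78,F98}.
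It is also achievable for a knapsack constraint \cite{S04}, for a matroid constraint \cite{CCPV11} and, up to an arbitrarily small loss, for a constant number of knapsack constraints \cite{KST13,CVZ10}.
All of these families are closed under taking subsets, so an algorithm can repair an infeasible solution by discarding elements.

In this paper we consider integer programs with few constraints, a basic tractable family that lacks this property.
Examples are a budget combined with minimum quotas, or a budget that must be spent exactly.
With a constant number of constraints, a linear objective can be optimized in pseudo-polynomial time \cite{P81}.

The submodular version was introduced by Mizrachi, Schwartz, Spoerhase and Uniyal \cite{MSSU19}, for a constant number of packing and covering constraints.
They achieve the ratio $1-1/\e-\eps$ in time $n^{\poly(1/\eps)}$ while satisfying the covering constraints up to a factor of $1-\eps$.
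For coefficients written in binary some violation is necessary, since deciding feasibility is NP-hard.
This objection disappears when the coefficients are polynomially bounded, and for that setting they propose a greedy dynamic program.
It has ratio $1/\e$, but meets only half of each covering requirement.
For one packing and one covering constraint, a variant has ratio $0.353$ and exceeds the packing bound by a factor of $1+\eps$.
It avoids violation if the packing constraint is a cardinality constraint.

Exact feasibility can be obtained by viewing the states of the classical dynamic program as a directed graph on $N$ vertices and applying an algorithm for submodular orienteering.
This loses a logarithmic factor in quasi-polynomial time \cite{CP05}.
In polynomial time it loses a factor of $2^{O(\sqrt{\log N\log\log N})}$, by a recent result of Rohwedder \cite{R26} that improves on \cite{RZ26}.
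To the best of our knowledge, no constant ratio was known, even in quasi-polynomial time, for a single equation with polynomially bounded coefficients.

We now define the problem in the generality in which we solve it.
Each element $\ell\in\cN$ has a \emph{label} $a(\ell)$ in a commutative monoid $(\Gamma,+,0)$, and we write $a(S)\triangleq\sum_{\ell\in S}a(\ell)$.
Given a monotone submodular function $f:2^{\cN}\rightarrow\R_+$ and a set $\Gamma_0\subseteq\Gamma$, the problem \textsc{Exact Submodular Maximization} \ESM{} is
\begin{equation}
\max\{f(S): S\subseteq\cN,\ a(S)\in\Gamma_0\}.
\end{equation}
We assume that the instance is feasible, and we denote by $O$ a fixed optimal solution.
Throughout, $M\geq2$ is an upper bound on the number of distinct sums $a(S)$ with $S\subseteq\cN$.
The following are special cases.
\begin{itemize}
\item Mixed packing and covering constraints $\bP\one_S\leq\mathbf{p}$ and $\bC\one_S\geq\mathbf{c}$ with non-negative integer data. Capping the coordinates at $p_i+1$ and $c_j$ gives $M\leq\prod_i(p_i+2)\prod_j(c_j+1)$.
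\item Any $d$ linear equations and inequalities with integer coefficients in $[-\Delta,\Delta]$, or any other condition on their left-hand sides. Here $M\leq(2n\Delta+1)^d$.
\item Any $d$ congruences modulo $m$. Here $M\leq m^d$, so $O(\log n)$ parity constraints give $M=\poly(n)$.
\end{itemize}

\vspace{5pt}
\noindent{\bf Our Results:}
Our main result is that exact feasibility costs nothing in the approximation ratio.

\begin{theorem}\label{thm:main}
For every constant $\eps>0$ there is a randomized algorithm for \ESM{} that runs in time $(nM)^{O(\sqrt{\log M})}$ and outputs a set $S$ such that: $(1)$ $a(S)\in\Gamma_0$; and $(2)$ with probability at least $1/2$, $f(S)\geq(1-1/\e-\eps)f(O)$.
\end{theorem}

The superpolynomial part of this running time is spent on $O_\eps(\log M)$ valuable elements of $O$.
If there are no such elements, the algorithm is pseudo-polynomial.

\begin{theorem}\label{thm:light}
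There is an absolute constant $c_0>0$ such that the following holds for every $\eps\in(0,1/2)$.
If $f(\{o\})-f(\emptyset)\leq c_0\eps^7f(O)/\log M$ for every $o\in O$, then the guarantees of Theorem~\ref{thm:main} can be achieved in time $M^{O(1/\eps^4)}\poly(n)$.
\end{theorem}

A constant ratio is achievable in pseudo-polynomial time on all instances.

\begin{theorem}\label{thm:half}
For every $\eps\in(0,1/2)$ there is a randomized algorithm for \ESM{} that runs in time $M^{O(1/\eps^2)}\poly(n)$ and outputs a set $S$ such that: $(1)$ $a(S)\in\Gamma_0$; and $(2)$ $\E[f(S)]\geq(1/2-\eps)f(O)$.
\end{theorem}

\noindent We make three remarks on the tightness of these theorems.
\begin{enumerate}
\item The ratio in Theorem~\ref{thm:main} is optimal. Beating $1-1/\e$ by a constant requires exponentially many value queries already for a cardinality constraint \cite{NW78,V13}, where $M\leq n+1$.
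\item The dependence on $M$ cannot be made polylogarithmic unless NP has randomized polynomial time algorithms, because finding a feasible set includes the subset sum problem.
\item We do not know whether the running time in Theorem~\ref{thm:main} can be made polynomial in $n$ and $M$. For a constant number of constraints with polynomially bounded coefficients it is $n^{O(\sqrt{\log n})}$. In polynomial time and with no assumption on the elements, we show only that the best ratio lies between $1/2$ and $1-1/\e$.
\end{enumerate}

The proof of Theorem~\ref{thm:light} also handles many objectives at once.
The dependence on their number is polynomial.

\begin{theorem}\label{thm:multi}
There is an absolute constant $c_0>0$ such that the following holds for every $\eps\in(0,1/2)$.
Let $f_1,\dots,f_k:2^{\cN}\rightarrow\R_+$ be monotone submodular, and let $v_1,\dots,v_k>0$ be targets with $f_i(\{\ell\})-f_i(\emptyset)\leq c_0\eps^7v_i/\log(kM)$ for all $i$ and $\ell$.
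Suppose that some feasible set meets all the targets.
Then a randomized algorithm running in time $M^{O(1/\eps^4)}\poly(n,k)$ finds, with probability at least $1/2$, a feasible set $S$ with $f_i(S)\geq(1-1/\e-\eps)v_i$ for all $i$.
\end{theorem}

\vspace{5pt}
\noindent{\bf Our Techniques:}
Suppose that the continuous greedy algorithm \cite{CCPV11} is run for a constant number $T$ of steps, moving in the directions of feasible sets $S_1,\dots,S_T$.
Independent rounding of their average can be described as follows: give every element a random color from $\{1,\dots,T\}$, and keep from $S_t$ the elements of color $t$.
The result may almost never be feasible.
For example, take distinct primes $u,v$ and the equation $a(S)=uv$.
Let some of the sets consist of the same $u$ elements with label $v$, and the others of the same $v$ elements with label $u$.
Then no set that contains elements of both kinds is feasible.

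We therefore do not commit to one run.
We construct a \emph{pool} $S_1,\dots,S_R$ of $R=TM^T$ sets with the same feasible sum, such that every subsequence of length $T$ is a valid run of continuous greedy.
Only then do we draw the coloring.
Each set in the pool has a vector of $T$ sums, one for each color, and by the pigeonhole principle $T$ sets have the same vector.
Rounding the run formed by these sets gives an exactly feasible solution.
This run depends on the coloring.
However, there are only $M^{O(T^2)}$ runs, so if all elements have small value then rounding preserves the value of all the runs simultaneously.

To build the pool, each new set must be a good next step for all partial runs formed by earlier sets.
Thus we need a single integral feasible set that is good for polynomially many objectives.
We find it with a greedy dynamic program that scans the elements in random order and keeps, for each sum, the set with the smallest value of an exponential potential.
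A simpler version of this program gives a preprocessing step after which only $O_\eps(\log M)$ elements of $O$ are valuable.
We split those into $O_\eps(\sqrt{\log M})$ blocks, guess the sum of each block, and search each block exhaustively.

Several ingredients come from earlier work.
The idea of storing one greedily chosen set for each state of a dynamic program is due to \cite{MSSU19}.
Analyzing a greedy step against a random remaining element of $O$ is familiar from residual random greedy \cite{BFNS14}.
Continuous greedy with a constant number of steps appears in \cite{BV14}.
Exponential potentials are a standard tool for online problems in random order \cite{AD15,GM16}, and multiplicative weights were used for many submodular objectives in \cite{U18}.
Exchanging parts of inputs that lead to the same state is the classical cut-and-paste argument of automata theory and communication complexity.

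\section{Preliminaries}\label{sec:prelim}

The function $f$ is given by a value oracle.
Running time counts oracle queries, arithmetic operations, additions and comparisons of (uniquely encoded) elements of $\Gamma$, and tests of membership in $\Gamma_0$.
The classical dynamic program lists all sums $a(S)$, and finds a feasible set, in time $\poly(n,M)$.
We write $[T]\triangleq\{1,\dots,T\}$, $f_A(Y)\triangleq f(A\cup Y)-f(A)$ and $f_A(\ell)\triangleq f_A(\{\ell\})$.
For a monotone submodular $f$, the quantity $f_A(Y)$ is non-increasing in $A$ and subadditive in $Y$.

Let $h$ be monotone submodular and let $Z\subseteq\cN$.
For $\ell\in Z$ let $Z_{<\ell}\triangleq\{\ell'\in Z:\ell'<\ell\}$ and $w(\ell)\triangleq h_{Z_{<\ell}}(\ell)$.
We call $w$ the \emph{marginal weights} of $h$ on $Z$.
By submodularity,
\begin{equation}\label{eq:weights}
0\leq w(\ell)\leq h_\emptyset(\ell),\qquad w(Z)=h_\emptyset(Z),\qquad w(Y)\leq h_\emptyset(Y)\quad\text{for all }Y\subseteq Z.
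\end{equation}

To \emph{guess} a quantity means to try all candidates and to return the best feasible set found.
We always include one arbitrary feasible set among the outcomes, so the output is feasible regardless of the random choices.
In particular, we may assume that $f(O)>0$.
For an unknown set $Z$ we can guess a number $V$ with $(1-\delta)f(Z)\leq V\leq f(Z)$ from $\poly(n,1/\delta)$ candidates.
Indeed, $f(Z)$ is within a factor $n$ of $\max\{f(Y):Y\subseteq Z,\ |Y|\leq1\}$, which is one of $n+1$ known values.

We use the following two probabilistic results.

\begin{theorem}[Chekuri, Vondr\'ak and Zenklusen \cite{CVZ10}]\label{thm:cvz}
Let $h$ be monotone submodular with $h_\emptyset(\ell)\leq\mu$ for all $\ell$.
Let $Y$ be a random set that contains the elements independently, and let $m=\E[h_\emptyset(Y)]$.
Then $\Pr[h_\emptyset(Y)\leq(1-\eta)m]\leq\exp(-\eta^2m/(2\mu))$ for every $\eta\in(0,1]$.
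\end{theorem}

\noindent If $h$ takes values in $[0,1]$, then for every $\delta>0$ this gives
\begin{equation}\label{eq:tail}
\Pr\big[h(Y)<\E[h(Y)]-\delta\big]\leq\exp(-\delta^2/(2\mu)).
\end{equation}
Indeed, the event is empty if $m\leq\delta$, and otherwise we take $\eta=\delta/m$ and use $m\leq1$.

\begin{theorem}[Hoeffding {\cite[Theorem 4]{H63}}]\label{thm:hoeffding}
Let $X$ and $X'$ be sums of $r$ uniform samples from the same finite list of reals, drawn without and with replacement, respectively.
Then $\E[\psi(X)]\leq\E[\psi(X')]$ for every convex $\psi:\R\rightarrow\R$.
\end{theorem}

\section{Algorithms for the \ESM{} Problem}\label{sec:main}

We fix an accuracy $\delta\in(0,1/10]$ and set
\begin{equation}\label{eq:params}
T\triangleq\lceil2/\delta^2\rceil,\qquad R\triangleq TM^T,\qquad q\triangleq R^T,\qquad \mu\triangleq\frac{\delta^3}{4\ln(4q)},\qquad \zeta\triangleq\frac{\mu}{4nT}.
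\end{equation}
Thus $q=M^{O(1/\delta^4)}$ and $\mu=\Theta(\delta^7/\log M)$.
The algorithm uses two subroutines, stated as Lemmas~\ref{lem:pre} and~\ref{lem:dp}.
Both are greedy dynamic programs, and they are analyzed in Section~\ref{sec:dp}.

\vspace{5pt}
\noindent{\bf Preprocessing -- Isolating the Valuable Elements:}
The first subroutine fixes a small part of the solution, after which the remaining elements of $O$ have bounded total marginal value.

\begin{lemma}\label{lem:pre}
In time $\poly(n,M)$ one can compute a random set $U\subseteq\cN$ and a list of at most $M$ subsets of $\cN\setminus U$ with the following property.
With probability at least $1/2$, the list contains a set $E$ such that: $(1)$ $a(E)=a(O\setminus U)$; $(2)$ $f(O\cap U)\geq(1-4\delta)f(O)$; and $(3)$ $\sum_{o\in O\cap U}f_E(o)\leq4f(O)/\delta$.
\end{lemma}

At the end of this section we use Lemma~\ref{lem:pre} and guessing to reduce \ESM{} to instances of the following form.

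\begin{defn}\label{def:prepared}
A \emph{prepared instance} consists of a set $\cN'\subseteq\cN$, partitioned into a set $L$ of \emph{light} elements and $B\geq0$ non-empty \emph{blocks} $N_1,\dots,N_B$; a monotone submodular function $g:2^{\cN'}\rightarrow[0,1]$; a sum $s_L\in\Gamma$; and an explicit list $\cH_b\subseteq2^{N_b}$ for each block.
A set $O'\subseteq\cN'$ is a \emph{witness} for the instance if:
\begin{enumerate}
\item $g(O')=1$, and $g_\emptyset(\ell)\leq\mu$ for every $\ell\in L$;
\item $a(O'\cap L)=s_L$;
\item for every $b\in[B]$, the list $\cH_b$ contains $O'\cap N_b$, and all its members have the same sum.
\end{enumerate}
\end{defn}

Until Lemma~\ref{lem:round} we fix a prepared instance and a witness $O'$.
The algorithm does not know $O'$.

\vspace{5pt}
\noindent{\bf Building the Pool:}
A \emph{group} is either a block or a set $\{\ell\}$ with $\ell\in L$.
A \emph{random coloring} $\chi$ gives each group an independent uniform color from $[T]$, and each element inherits the color of its group.
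For a sequence $\bA=(A_1,\dots,A_t)$ of $t\leq T$ subsets of $\cN'$, define
\[
X_\chi(\bA)\triangleq\bigcup_{i=1}^t\{\ell\in A_i:\chi(\ell)=i\},\qquad \Phi(\bA)\triangleq\E_\chi\big[g(X_\chi(\bA))\big].
\]
We write $(\bA,A)$ for the sequence $\bA$ followed by the set $A$.

\begin{lemma}\label{lem:marginal}
Let $\bA$ have length less than $T$, let $K$ be a group, let $A\subseteq\cN'\setminus K$ and let $Y\subseteq K$.
With $X=X_\chi(\bA,A)$,
\[
\E[g_X(Y)]\ \leq\ T\big(\Phi(\bA,A\cup Y)-\Phi(\bA,A)\big)\ \leq\ g_\emptyset(Y).
\]
\end{lemma}
\begin{proof}
Let $t$ be the length of $(\bA,A)$.
The set $X_\chi(\bA,A\cup Y)$ equals $X$ unless $K$ has color $t$.
In that case it equals $X\cup Y$, and $X\cap K=\emptyset$.
The set $X\setminus K$ is independent of the color of $K$.
Hence the middle expression equals $\E[g_{X\setminus K}(Y)]$, and both inequalities follow.
\end{proof}

The algorithm works with an estimate of $\Phi$.
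It draws $\lceil(nT+5)/\zeta^2\rceil$ independent colorings once, and lets $\hPhi(\bA)$ be the average of $g(X_\chi(\bA))$ over them.
There are at most $2^{nT+1}$ sequences.
By Hoeffding's inequality and a union bound, with probability at least $7/8$,
\begin{equation}\label{eq:sample}
|\hPhi(\bA)-\Phi(\bA)|\leq\zeta\qquad\text{for every sequence }\bA.
\end{equation}
Note that $\hPhi$ is monotone in each set of the sequence, and that $\hPhi(\bA,\emptyset)=\hPhi(\bA)$.

The pool consists of sets $S_1,\dots,S_R\subseteq L$, each with sum $s_L$.
A \emph{run} is an increasing sequence $J=(j_1,\dots,j_t)$ of $t\leq T$ indices from $[R]$.
It is \emph{complete} if $t=T$, and \emph{partial} otherwise.
There are at most $q$ partial runs and at most $q$ complete runs.

We associate with every run $J$ a sequence $\bA_J$ of the same length, and we let $\phi_J\triangleq\hPhi(\bA_J)$.
The empty run has the empty sequence.
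Suppose that $J$ is partial and $\bA_J$ is defined.
For $b=1,\dots,B$ in turn, choose $H_{J,b}\in\cH_b$ so as to maximize $\hPhi(\bA_J,H_{J,1}\cup\dots\cup H_{J,b})$.
Let $H_J\triangleq\bigcup_bH_{J,b}$.
For every run $(J,j)$ that extends $J$ by one index, let
\[
\bA_{(J,j)}\triangleq(\bA_J,\ H_J\cup S_j).
\]
Each partial run $J$ also defines an objective $G^J$ on the subsets of $L$, and a target $\theta_J\in[0,1]$:
\begin{gather*}
\phi'_J\triangleq\hPhi(\bA_J,H_J),\qquad G^J(A)\triangleq T\big(\hPhi(\bA_J,H_J\cup A)-\phi'_J\big),\\
\theta_J\triangleq\max\big\{0,\ 1-\phi'_J-T(\phi'_J-\phi_J)-\delta\big\}.
\end{gather*}
The target is the progress that one continuous greedy step should make, minus the progress already made by the blocks.
All these quantities can be computed as soon as the sets $S_j$ with $j\in J$ are known.

The second subroutine finds one set that nearly meets many targets.

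\begin{lemma}\label{lem:dp}
We are given $L\subseteq\cN$, a sum $s\in\Gamma$, and at most $q$ monotone functions $G^i:2^L\rightarrow\R_+$ with targets $\theta_i\in[0,1]$.
Suppose that $G^i(\emptyset)=0$ and $G^i_A(\ell)\leq\nu$ for all $i$, $A$ and $\ell$, where $\nu\triangleq\delta^3/(2\ln(4q))$.
Suppose also that there exist a set $Z\subseteq L$ with $a(Z)=s$, and weights $w_i:Z\rightarrow[0,\nu]$ with $w_i(Z)=\theta_i$, such that
\begin{equation}\label{eq:hyp}
\sum_{\ell\in Y}G^i_A(\ell)\geq w_i(Y)-\delta^2\qquad\text{whenever $G^i(A)<1$ and $Y\subseteq Z\setminus A$.}
\end{equation}
Then a randomized algorithm, which knows neither $Z$ nor the weights, finds a set $S\subseteq L$ with $a(S)=s$ using $\poly(n,M,q)$ operations and evaluations of the functions $G^i$.
With probability at least $1/2$, it holds that $G^i(S)\geq\theta_i-5\delta$ for all $i$.
\end{lemma}

We can now state the algorithm for a prepared instance.

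\begin{algorithm}[H]
\caption{Pool and Round}\label{alg:main}
Draw the colorings that define $\hPhi$.\\
\For{$j=1$ \KwTo $R$}{
Compute $H_J$ and $\theta_J$ for all partial runs $J$ whose indices are less than $j$.\\
Apply Lemma~\ref{lem:dp} up to $\lceil\log_2(8R)\rceil$ times, until it returns a set $S_j$ with $a(S_j)=s_L$ and $G^J(S_j)\geq\theta_J-5\delta$ for all these $J$. Stop if all attempts fail.\label{line:pool}\\
}
Give each $\ell\in L$ a fresh uniform color $\chi(\ell)\in[T]$, and let $L_t\gets\{\ell\in L:\chi(\ell)=t\}$.\label{line:color}\\
Find $j_1<\dots<j_T$ that have the same vector $\big(a(S_j\cap L_1),\dots,a(S_j\cap L_T)\big)$.\label{line:pigeon}\\
Try all $T^B$ colorings of the blocks, and output the most valuable set $X_\chi(\bA_{(j_1,\dots,j_T)})$.
\end{algorithm}

\medskip
We first check that Lemma~\ref{lem:dp} applies.

\begin{lemma}\label{lem:applies}
If \eqref{eq:sample} holds, then the objectives and targets in line~\ref{line:pool} satisfy the assumptions of Lemma~\ref{lem:dp} with $Z=O'\cap L$.
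\end{lemma}
\begin{proof}
Fix a partial run $J$.
The function $G^J$ is monotone and $G^J(\emptyset)=0$.
By Lemma~\ref{lem:marginal} and \eqref{eq:sample}, its marginals are at most $\mu+2T\zeta\leq2\mu=\nu$.

Let $X'\triangleq X_\chi(\bA_J,H_J)$ and $h(Y)\triangleq\E[g_{X'}(Y)]$.
The function $h$ is monotone submodular, and $h(\emptyset)=0$.
When $H_{J,b}$ was chosen, $O'\cap N_b$ was a candidate.
By Lemma~\ref{lem:marginal} and \eqref{eq:sample}, the choice therefore increased $T\hPhi$ by at least $h(O'\cap N_b)-2T\zeta$.
Here we used that $X_\chi(\bA_J,H_{J,1}\cup\dots\cup H_{J,b-1})\subseteq X'$.
Summing over the $B\leq n$ blocks gives
\[
T(\phi'_J-\phi_J)\geq h(O'\setminus L)-2nT\zeta.
\]
Since $g(O')=1$, we also have $h(O')\geq1-\phi'_J-\zeta$.
Therefore
\[
h(Z)\geq h(O')-h(O'\setminus L)\geq1-\phi'_J-T(\phi'_J-\phi_J)-(2nT+1)\zeta.
\]
As $(2nT+1)\zeta\leq\delta$ and $h(Z)\geq0$, it follows that $h(Z)\geq\theta_J$.
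Take the marginal weights of $h$ on $Z$, and scale them down to weights $w_J$ of total $\theta_J$.
By \eqref{eq:weights}, they are at most $\mu$, and $w_J(Y)\leq h(Y)$ for all $Y\subseteq Z$.

It remains to verify \eqref{eq:hyp}.
Let $A\subseteq L$ and $Y\subseteq Z\setminus A$, and let $X''\triangleq X_\chi(\bA_J,H_J\cup A)\supseteq X'$.
By Lemma~\ref{lem:marginal}, subadditivity, monotonicity and \eqref{eq:sample},
\begin{align*}
\sum_{\ell\in Y}G^J_A(\ell)
&\geq\E[g_{X''}(Y)]-2nT\zeta\\
&\geq\E[g(X'\cup Y)]-\E[g(X'')]-2nT\zeta\\
&=h(Y)-\big(\Phi(\bA_J,H_J\cup A)-\Phi(\bA_J,H_J)\big)-2nT\zeta\\
&\geq w_J(Y)-G^J(A)/T-(2nT+2)\zeta.
\end{align*}
If $G^J(A)<1$, the two subtracted terms sum to at most $1/T+\mu\leq\delta^2$.
\end{proof}

The next lemma is the property for which the pool was built.

\begin{lemma}\label{lem:runs}
If \eqref{eq:sample} holds and line~\ref{line:pool} never fails, then $\Phi(\bA_J)\geq1-1/\e-7\delta$ for every complete run $J$.
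\end{lemma}
\begin{proof}
Let $I$ be a partial run and let $I^+=(I,j)$ extend it.
All indices of $I$ are less than $j$, so $G^I(S_j)\geq\theta_I-5\delta$.
Hence
\[
T(\phi_{I^+}-\phi_I)=T(\phi'_I-\phi_I)+G^I(S_j)\geq1-\phi'_I-6\delta\geq1-\phi_{I^+}-6\delta.
\]
Equivalently, $(1+1/T)(1-6\delta-\phi_{I^+})\leq1-6\delta-\phi_I$.
We apply this to the $T$ proper prefixes of $J$.
For the empty run the right-hand side is at most $1$.
Since $(1+1/T)^{T+1}\geq\e$, we obtain
\[
1-6\delta-\phi_J\leq(1+1/T)^{-T}\leq1/\e+1/T.
\]
The lemma follows from \eqref{eq:sample} and $1/T+\zeta\leq\delta$.
\end{proof}

\vspace{5pt}
\noindent{\bf Rounding by the Pigeonhole Principle:}
We now analyze the last three lines of the algorithm.

\begin{lemma}\label{lem:round}
Algorithm~\ref{alg:main} runs in time $M^{O(1/\delta^4)}\poly(n)\cdot(T^B+\sum_b|\cH_b|)$.
If the instance has a witness $O'$, then with probability at least $1/2$ the algorithm outputs a set $S$ such that: $(1)$ $a(S)=a(O')$; and $(2)$ $g(S)\geq1-1/\e-8\delta$.
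\end{lemma}
\begin{proof}
The running time follows from \eqref{eq:params} and Lemma~\ref{lem:dp}.
Condition \eqref{eq:sample} fails with probability at most $1/8$.
If it holds, then by Lemmas~\ref{lem:dp} and~\ref{lem:applies} each attempt in line~\ref{line:pool} succeeds with probability at least $1/2$, conditioned on everything before it.
So the probability that one of the $R$ iterations fails is at most $1/8$.
We condition on a pool for which neither failure occurs.

\emph{Feasibility.}
The vector in line~\ref{line:pigeon} takes at most $M^T$ values and $R=TM^T$, so the indices $j_1,\dots,j_T$ exist.
The set $S\cap L$ is the disjoint union of the sets $S_{j_t}\cap L_t$.
Hence
\[
a(S\cap L)=\sum_{t=1}^Ta(S_{j_t}\cap L_t)=\sum_{t=1}^Ta(S_{j_1}\cap L_t)=a(S_{j_1})=a(O'\cap L).
\]
All elements of a block $N_b$ have the same color.
So $S\cap N_b\in\cH_b$, and $a(S\cap N_b)=a(O'\cap N_b)$.
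Adding these equalities proves $(1)$.

\emph{Value.}
Fix a complete run $J$.
For $Y\subseteq L$ let
\[
h^J(Y)\triangleq\E\big[g\big(Y\cup(X_\chi(\bA_J)\setminus L)\big)\big],
\]
where the expectation is over the colors of the blocks.
This function is monotone submodular, takes values in $[0,1]$, and has marginals at most $\mu$.
Under the coloring of line~\ref{line:color}, the set $Y_J\triangleq X_\chi(\bA_J)\cap L$ contains the elements independently, and $\E[h^J(Y_J)]=\Phi(\bA_J)$.
By \eqref{eq:tail}, Lemma~\ref{lem:runs} and a union bound, with probability at least $1-q\exp(-\delta^2/(2\mu))\geq3/4$,
\[
h^J(Y_J)\geq1-1/\e-8\delta\qquad\text{for all complete runs }J.
\]
In particular this holds for the run selected in line~\ref{line:pigeon}.
The best coloring of the blocks is at least as good as the average one, which proves $(2)$.
The total failure probability is at most $1/8+1/8+1/4$.
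\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
Let $\delta=\eps/9$.
Guess $s_L=a(O)$ and a number $V\in[(1-\delta)f(O),f(O)]$.
Let $\cN'=L=\{\ell:f_\emptyset(\ell)\leq\mu V\}$, let $g=\min\{f/V,1\}$, and use no blocks.
Since $\mu=\Theta(\delta^7/\log M)$, a sufficiently small $c_0$ ensures that $O\subseteq L$.
Then $O$ is a witness.
With probability at least $1/2$, Lemma~\ref{lem:round} gives a feasible set of value at least $(1-1/\e-8\delta)V\geq(1-1/\e-\eps)f(O)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\leq1$.
Let $\delta=\eps/13$ and apply Lemma~\ref{lem:pre}.
Suppose that it succeeds, and guess the set $E$.
Let $\cN'=U$ and $O'=O\cap U$.
Guess a number $V$ between $(1-\delta)f(E\cup O')$ and $f(E\cup O')$.
Then $V\geq(1-5\delta)f(O)\geq f(O)/2$.
Define
\[
g(Y)\triangleq\min\{f(E\cup Y)/V,\,1\},\qquad L\triangleq\{\ell\in U:f_E(\ell)\leq\mu V\}.
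\]
Part $(3)$ of Lemma~\ref{lem:pre} shows that $|O'\setminus L|\leq8/(\delta\mu)$.

Let $\beta\triangleq\big\lceil\sqrt{8/(\delta\mu)}\,\big\rceil=O(\delta^{-4}\sqrt{\log M})$.
The set $U\setminus L$, in its natural order, can be cut into at most $\beta$ non-empty intervals, each containing at most $\beta$ elements of $O'$.
Guess these intervals and use them as the blocks.
Guess also $s_L=a(O'\cap L)$ and the sums $s_b=a(O'\cap N_b)$.
Let $\cH_b$ consist of all $Y\subseteq N_b$ with $|Y|\leq\beta$ and $a(Y)=s_b$, and skip any guess for which a list is empty.
There are $(nM)^{O(\beta)}$ guesses, and each list has at most $(n+1)^\beta$ members.
Running Algorithm~\ref{alg:main} for every guess therefore takes time $(nM)^{O(\sqrt{\log M})}$ for constant $\eps$.

For the correct guess, $O'$ is a witness.
If the algorithm succeeds and outputs $S$, then $a(E\cup S)=a(O\setminus U)+a(O')=a(O)$, and
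\[
f(E\cup S)\geq(1-1/\e-8\delta)(1-5\delta)f(O)\geq(1-1/\e-\eps)f(O).
\]
The whole procedure succeeds with probability at least $1/4$.
Three independent repetitions raise this above $1/2$.
\end{proof}

\section{Greedy Dynamic Programming in Random Order}\label{sec:dp}

\noindent{\bf The Basic Program:}
The input is a sequence $\ell_1,\dots,\ell_r$ of distinct elements, together with a \emph{score} function on sets for every step.
For $j=0,\dots,r$ and every sum $s$ attained by a subset of $\{\ell_1,\dots,\ell_j\}$, the table entry $D_j[s]$ stores one such subset.
We start with $D_0[0]=\emptyset$.
The candidates for $D_{j+1}[s]$ are $D_j[s]$, if it is defined, and all sets $D_j[s']\cup\{\ell_{j+1}\}$ with $s'+a(\ell_{j+1})=s$.
We keep a candidate with the highest score for step $j+1$, breaking ties by a fixed rule.
This requires $O(rM)$ score evaluations.
In contrast to the program of \cite{MSSU19}, every element is offered in only one step, so the next element is never already in a stored set.

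For a set $Z$, its \emph{trace} is the sequence of entries $A_j\triangleq D_j[a(Z\cap\{\ell_1,\dots,\ell_j\})]$.
We use two properties of the trace.
\begin{enumerate}
\item[(a)] The set $A_j\cup(Z\cap\{\ell_{j+1}\})$ is a candidate for $A_{j+1}$.
\item[(b)] If the scores are fixed in advance, then $A_j$ is determined by $\ell_1,\dots,\ell_j$.
\end{enumerate}
In all applications the elements are in uniformly random order.
We denote by $U_j$ the set of elements that come after position $j$, and by $\E_j$ the expectation conditioned on $\ell_1,\dots,\ell_j$.
Under this conditioning, $\ell_{j+1}$ is uniform in $U_j$.
Weights defined on a subset of the elements are extended by zero.

\begin{proof}[Proof of Lemma~\ref{lem:pre}]
Run the basic program on $\cN$ with score $f$.
Choose $\tau\in\{0,\dots,\lfloor\delta n\rfloor\}$ uniformly at random, and return $U=U_\tau$ and the entries of $D_\tau$.
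Let $(A_j)$ be the trace of $O$, and let $E=A_\tau$.
Then $(1)$ holds.

By (a) and (b), the values $f(A_j)$ are non-decreasing, and
\[
\E_j[f(A_{j+1})-f(A_j)]\geq\frac1n\sum_{o\in O\cap U_j}f_{A_j}(o).
\]
The set $A_n$ is feasible, so the increments sum to at most $f(O)$.
Since $\tau$ takes at least $\delta n$ values, the sum in $(3)$ has expectation at most $f(O)/\delta$.

Each element lies in $U$ with probability at least $1-\delta$.
By \eqref{eq:weights}, the non-negative variable $f(O)-f(O\cap U)$ therefore has expectation at most $\delta f(O)$.
By Markov's inequality, each of $(2)$ and $(3)$ fails with probability at most $1/4$.
\end{proof}

\vspace{5pt}
\noindent{\bf Meeting Many Targets at Once:}
For Lemma~\ref{lem:dp} we use a score that penalizes each objective exponentially for being behind schedule.

\begin{proof}[Proof of Lemma~\ref{lem:dp}]
Let $r=|L|$.
If $r=0$ then all targets are zero, so assume $r\geq1$.
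Define $m\triangleq\lfloor(1-\delta)r\rfloor+1$.
Then $(1-\delta)r\leq m\leq r$, and $r-j\geq\delta r$ for all $j<m$.
Let $\lambda\triangleq\delta/\nu$ and $\kappa_i\triangleq\max\{0,\theta_i-3\delta\}$, and define the potential
\[
\Psi_j(A)\triangleq\sum_{i:\,G^i(A)<1}\exp\Big(\lambda\Big(\frac{\kappa_i\min\{j,m\}}{r}-G^i(A)\Big)\Big).
\]
The algorithm runs the basic program on $L$, with score $-\Psi_j$ in step $j$, and returns $S=D_r[s]$.
Let $(A_j)$ be the trace of $Z$, so that $S=A_r$.

\emph{Step 1: the unread part of $Z$ keeps its share of every weight.}
Fix $i$, and let $\xi_{i,j}\triangleq r\,w_i(U_j)/(r-j)$ for $j<m$.
This is a martingale in $j$ that starts at $\theta_i$.
The set $U_{m-1}$ is a uniform sample of $u\triangleq r-m+1\geq\delta r$ elements.
For a uniform element $\ell\in L$ we have $\E[w_i(\ell)]=\theta_i/r$ and $\E[w_i(\ell)^2]\leq\nu/r$.
Theorem~\ref{thm:hoeffding} and the inequality $\e^{-x}\leq1-x+x^2/2$ for $x\geq0$ give, for all $\sigma>0$,
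\[
\E\big[\e^{-\sigma\xi_{i,m-1}}\big]\leq\Big(1-\frac{\sigma\theta_i}{u}+\frac{\sigma^2r\nu}{2u^2}\Big)^u\leq\exp\Big(-\sigma\theta_i+\frac{\sigma^2\nu}{2\delta}\Big).
\]
Take $\sigma=\delta^2/\nu$ and apply Doob's maximal inequality to the submartingale $\e^{-\sigma\xi_{i,j}}$.
This yields
\[
\Pr\Big[\min_{j<m}\xi_{i,j}<\theta_i-\delta\Big]\leq\exp\Big(-\frac{\delta^3}{2\nu}\Big)=\frac1{4q}.
\]
For $j<m$, let $I_j$ be the indicator of the event that $\xi_{i,j'}\geq\theta_i-\delta$ for all $i$ and all $j'\leq j$.
Then $I_j$ is determined by $\ell_1,\dots,\ell_j$, it is non-increasing in $j$, and $\Pr[I_{m-1}=1]\geq3/4$.

\emph{Step 2: the potential does not grow in expectation.}
Fix $j<m$ and a prefix $\ell_1,\dots,\ell_j$ with $I_j=1$.
Let $A^+\triangleq A_j\cup(Z\cap\{\ell_{j+1}\})$.
An index $i$ with $G^i(A_j)\geq1$ contributes neither to $\Psi_j(A_j)$ nor, by monotonicity, to $\Psi_{j+1}(A^+)$.
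For any other index let $\gamma_i\triangleq G^i(A^+)-G^i(A_j)\in[0,\nu]$.
The set $Z\cap U_j$ is disjoint from $A_j$, so \eqref{eq:hyp} gives
\[
\E_j[\gamma_i]\geq\frac{w_i(U_j)-\delta^2}{r-j}\geq\frac{\theta_i-2\delta}{r}.
\]
Together with $\gamma_i\geq0$ and $\theta_i\leq1$, this implies $(1-\delta)\E_j[\gamma_i]\geq\kappa_i/r$.
Since $0\leq\lambda\gamma_i\leq\delta$,
\[
\E_j\big[\e^{-\lambda\gamma_i}\big]\leq1-(1-\delta)\lambda\E_j[\gamma_i]\leq\e^{-\lambda\kappa_i/r}.
\]
This cancels the factor $\e^{\lambda\kappa_i/r}$ that the $i$th term gains when $j$ increases by one.
By (a),
\[
\E_j[\Psi_{j+1}(A_{j+1})]\leq\E_j[\Psi_{j+1}(A^+)]\leq\Psi_j(A_j).
\]
Induction on $j$ now gives $\E[I_{m-1}\Psi_m(A_m)]\leq\Psi_0(\emptyset)\leq q$.

\emph{Step 3: conclusion.}
By Markov's inequality and Step~1, $\Psi_m(A_m)\leq4q$ with probability at least $1/2$.
For $j\geq m$ the function $\Psi_j$ does not depend on $j$, and it does not increase when elements are added.
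So (a) gives $\Psi_r(S)\leq\Psi_m(A_m)\leq4q$.
Consequently, for every $i$ either $G^i(S)\geq1\geq\theta_i$, or
\[
G^i(S)\geq\frac{\kappa_im}{r}-\frac{\ln(4q)}{\lambda}\geq(1-\delta)\kappa_i-\frac{\delta^2}{2}\geq\theta_i-5\delta.\qedhere
\]
\end{proof}

\vspace{5pt}
\noindent{\bf A Pseudo-Polynomial Algorithm for All Objectives:}
To prove Theorem~\ref{thm:half} we restart the basic program a constant number of times.
At each restart, the elements chosen so far become permanent.

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $K=\lceil1/\eps\rceil$ and $B=K^2$.
By adding elements with label $0$ that do not affect $f$, we may assume that $B$ divides $n$.
Order $\cN$ uniformly at random, and cut the order into windows $W_1,\dots,W_B$ of equal length.
Let $\cC_0=\{\emptyset\}$.
For $b=1,\dots,B$ and every $C\in\cC_{b-1}$, run the basic program on $W_b$ with score $f(C\cup\cdot)$, and put into $\cC_b$ the union of $C$ with each final entry.
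Output the best feasible set in $\cC_B$.
As $|\cC_b|\leq M^b$, the running time is as claimed.

Let $C_0=\emptyset$, and let $C_b\in\cC_b$ be the extension of $C_{b-1}$ by the final entry with sum $a(O\cap W_b)$.
Then $C_B$ is feasible.
Let $\Delta_b\triangleq f(C_b)-f(C_{b-1})\geq0$, and let $w_b$ be the marginal weights of $f(C_{b-1}\cup\cdot)$ on $O$.
Since $C_{b-1}\subseteq C_B$,
\begin{equation}\label{eq:halfsum}
\sum_{b=1}^Bw_b(W_b)\geq\sum_{o\in O}f_{C_B\cup O_{<o}}(o)\geq f(O)-f(C_B).
\end{equation}

Fix $b$.
For $(b-1)n/B\leq j\leq bn/B$, let $A_j$ be the union of $C_{b-1}$ with the trace of $O$ at position $j$ in the execution that extends $C_{b-1}$.
The values $f(A_j)$ are non-decreasing, from $f(C_{b-1})$ to $f(C_b)$.
Thus, by \eqref{eq:weights},
\[
\sum_{o\in O\cap U_j}f_{A_j}(o)\geq f\big(C_{b-1}\cup(O\cap U_j)\big)-f(A_j)\geq w_b(U_j)-\Delta_b.
\]
Both $A_j$ and $w_b$ are determined by $\ell_1,\dots,\ell_j$.
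Hence, for $j<bn/B$,
\[
\E[f(A_{j+1})-f(A_j)]\geq\E[w_b(\ell_{j+1})]-\frac{\E[\Delta_b]}{n-j}.
\]
If $b\leq B-K$ then $n-j\geq n/K$, and summing over the $n/B$ steps of the window gives
\[
(1+1/K)\,\E[\Delta_b]\geq\E[w_b(W_b)].
\]
For each of the last $K$ windows, the bound $w_b(o)\leq f_{O_{<o}}(o)$ gives $\E[w_b(W_b)]\leq f(O)/B$.
Substituting these bounds in \eqref{eq:halfsum}, we get $(2+1/K)\,\E[f(C_B)]\geq(1-1/K)f(O)$, which implies the theorem.
\end{proof}

\section{Extensions: Many Objectives and Real Coefficients}\label{sec:ext}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $O'$ be a feasible set that meets all the targets, and guess $s_L=a(O')$.
Let $\delta=\eps/8$, $L=\cN$ and $g_i=\min\{f_i/v_i,1\}$, and use no blocks.
In \eqref{eq:params}, replace $q$ by $kR^T$.
Then $\mu=\Omega(\delta^7/\log(kM))$, so for a sufficiently small $c_0$ the set $O'$ is a witness for every $g_i$.

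Without blocks, $\bA_J=(S_{j_1},\dots,S_{j_t})$ does not depend on the objective.
So one pool can serve all the objectives.
We draw $\lceil(nT+5+\ln k)/\zeta^2\rceil$ colorings, so that with probability at least $7/8$ condition \eqref{eq:sample} holds for all $g_i$.
In line~\ref{line:pool} we use one function and one target for each pair of an objective and a partial run.
There are at most $q$ such pairs.
Lemmas~\ref{lem:applies} and~\ref{lem:runs} apply to each $g_i$ separately, with the same set $Z=O'$.
The union bound in the proof of Lemma~\ref{lem:round} now ranges over the at most $q$ pairs of an objective and a complete run.
Hence, with probability at least $1/2$, the output has sum $a(O')$ and satisfies $g_i(S)\geq1-1/\e-8\delta$ for all $i$.
\end{proof}

For arbitrary real coefficients, Theorem~\ref{thm:main} separates the size of the violation from the accuracy of the approximation.

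\begin{corollary}\label{cor:real}
Consider a feasible system $\bP\one_S\leq\one$, $\bC\one_S\geq\one$ with a constant number of constraints and non-negative real coefficients.
For every constant $\eps>0$ and every $\eta\in(0,1/2)$, a randomized algorithm running in time $(n/\eta)^{O(\sqrt{\log(n/\eta)})}$ outputs a set $S$ such that: $(1)$ $\bP\one_S\leq(1+\eta)\one$ and $\bC\one_S\geq(1-\eta)\one$; and $(2)$ with probability at least $1/2$, $f(S)\geq(1-1/\e-\eps)f(O)$.
\end{corollary}
\begin{proof}
Round the entries of $\bP$ down, and those of $\bC$ up, to multiples of $\eta/n$.
The set $O$ remains feasible, and every feasible set of the rounded system satisfies $(1)$.
The rounded system is an instance of \ESM{} with $M=(n/\eta)^{O(1)}$, so Theorem~\ref{thm:main} applies.
\end{proof}

The dependence on $1/\eta$ in Corollary~\ref{cor:real} is quasi-polynomial, compared with the running time $n^{\poly(1/\eta)}$ in \cite{MSSU19}.
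Unlike that algorithm, ours may violate both kinds of constraints.
This is necessary: under the exponential time hypothesis, one-sided violation cannot be achieved in time $n^{o(1/\eta)}$ \cite{MSSU19}.

\end{document}
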